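# The Chromatic Index of Random Regular Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze and Pérez-Giménez recently determined when a random $r$-regular $s$-uniform hypergraph can be edge-coloured with $r$ colours. This requires $r$ to be about $e^s$ or larger. We study the number of colours needed for all degrees and obtain three results. First, for all but finitely many pairs $(r,s)$, the chromatic index is with high probability $q_*$ or $q_*+1$, where $q_*$ is the least integer $q\ge r$ with $[q(q-1)\cdots(q-r+1)]^s\ge q^{r(s-1)}$. Second, it equals $q_*$ for almost all $s$ when $r$ is given, and for almost all degrees below the threshold above when $s$ is large. Third, we find the limit law of the number of equitable colourings and deduce that a planted colouring cannot be reliably detected. The proofs combine small subgraph conditioning with a new, nearly sharp entropy inequality for random partial matchings.

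## 1. Introduction.

The chromatic index $\chi'(\mathcal H)$ of a hypergraph $\mathcal H$ is the least number of matchings into which its edges can be partitioned. If edges represent tasks and vertices represent resources, it is the length of a shortest conflict-free schedule. For an $r$-regular graph, Vizing's theorem leaves only the values $r$ and $r+1$. Robinson and Wormald [15] showed that a random regular graph of even order and degree $r\ge3$ takes the first.

Hypergraphs have no such theorem. With edges of size $s$, greedy colouring gives only $r\le\chi'\le s(r-1)+1$. For small codegrees, Pippenger and Spencer [13] proved $\chi'=(1+o(1))r$, but this requires $r\to\infty$ with $s$ fixed. Even in a random regular hypergraph, $\chi'$ is much larger than $r$ when $s$ is much larger than $\log r$.

In this paper we determine the chromatic index of a random regular hypergraph to within one colour, with no restriction on the relative sizes of $r$ and $s$. Only finitely many pairs $(r,s)$ are excluded.

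### 1.1. Review of the Model and Relevant Literature.

Fix integers $r\ge2$ and $s\ge3$. Let $\mathcal H=\mathcal H(n,r,s)$ be uniformly distributed over the simple $r$-regular $s$-uniform hypergraphs on $[n]$. It has $m=rn/s$ edges. "With high probability" (whp) refers to $n\to\infty$ with $s\mid rn$. For $q\ge r$, put

$$
p_q=\frac{q(q-1)\cdots(q-r+1)}{q^r},\qquad \Lambda=\Lambda(q,r)=-\log p_q .
$$

Thus $p_q$ is the probability that $r$ independent uniform colours are distinct. The quantity $q\,p_q^{s/r}$ increases with $q$, and we define

$$
q_*=q_*(r,s)=\min\{q\ge r:\ q\,p_q^{s/r}\ge1\}.
$$

Two parts of the parameter range have been studied. The first is $q_*=r$. Cooper, Frieze, Molloy and Reed [7] found when $\mathcal H$ has a perfect matching. Frieze and Pérez-Giménez [9] proved that if $(r!)^s>r^{r(s-1)}$ and $s\mid n$, then $\mathcal H$ is contiguous to a union of $r$ random perfect matchings, so that $\chi'(\mathcal H)=r$ whp. Their main input is the sharp entropy inequality for permutations of Bristiel and Caputo [5].

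The second is $r=2$. Exchanging vertices and edges turns this case into vertex colouring of a random $s$-regular graph. Following Achlioptas and Naor [2] and Achlioptas and Moore [1], Kemkes, Pérez-Giménez and Wormald [11] proved concentration on two explicit values. Coja-Oghlan, Efthymiou and Hetterich [6] found the exact value for a set of $s$ of density one.

There are also results for related problems. Weak vertex colourings of random hypergraphs are treated in [3, 8]. Strong vertex colourings in the binomial model, with fixed edge size, are treated in [12]. To our knowledge, $\chi'(\mathcal H)$ has not been determined to within an additive constant in the range $r\ge3$, $q_*>r$.

### 1.2. Our Contributions.

Sections 2.1 and 2.3 show that, for $q>r$ and $q$ above an absolute constant, whp

$$
\chi'(\mathcal H)>q\quad\text{if }\ q\,p_q^{s/r}<1,\qquad\qquad
\chi'(\mathcal H)\le q\quad\text{if }\ (q-1)\,p_q^{s/r}>1 .
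$$

For given $r\ge3$ and $q$, this decides $q$-colourability for every $s$ with at most one exception. It also yields the two possible values of $\chi'(\mathcal H)$.

The main new tool is the entropy inequality in Section 2.2. Two colourings induce at each vertex a matching of size $r$ between two copies of $[q]$. When $q=r$, revealing one pair leaves a smaller problem with uniform margins, so induction is available. When $q>r$, revealing a pair distorts the margins. We show that the distortions under two different conditionings have opposite signs and cancel in a suitable mixture.

Section 3 treats planted and strong colourings, and Section 4 discusses what remains open. The proofs are in Section 5, with four lemmas proved in the supplement.

## 2. Main Results.

Throughout, $q_0=10^{20}$. We have not tried to optimize this constant. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, and $u$ for the uniform law on the set under consideration.

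### 2.1. The Non-colourable Case.

**Theorem 2.1.** *If $q\ge r$ and $q\,p_q^{s/r}<1$, then whp $\chi'(\mathcal H)>q$.*

The proof is a standard first moment calculation. It gives $\chi'(\mathcal H)\ge q_*$ whp for every pair $(r,s)$.

### 2.2. An Entropy Inequality for Partial Matchings.

Let $\mathcal A_1\subset[q]^r$ be the set of words with distinct letters. Let $\mathcal A_2=\mathcal A_1\times\mathcal A_1$, whose elements we regard as words $(\zeta_1,\dots,\zeta_r)$ with letters $\zeta_i=(X_i,Y_i)\in[q]^2$. For a law $\nu$ on $\mathcal A_2$, let $\rho_\nu$ be the average of the laws of $\zeta_1,\dots,\zeta_r$. Define

$$
\gamma=\begin{cases}\Lambda/\log(q-1),&q\ge q_0,\\ \Lambda/(\log q-1),&3\le q<q_0.\end{cases}
$$

**Theorem 2.2.** *Let $2\le r<q$. If both margins of $\rho_\nu$ are uniform, then*

$$
D(\nu\|u)\ \ge\ (r-\gamma)\,D(\rho_\nu\|u).
$$

When $X$ is uniform on $\mathcal A_1$ and $Y=X$, the ratio of the two divergences is $r-\Lambda/\log q$. Hence $\log(q-1)$ cannot be replaced by anything larger than $\log q$. Theorem 2.2 plays the role that the inequality of [2] plays for $r=2$ and that of [5] plays for $r=q$.

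### 2.3. The Colourable Case and the Chromatic Index.

A colouring is *equitable* if its class sizes differ by at most one.

**Theorem 2.3.** *Let $q>r$. Suppose that either*

1. *$q\ge q_0$ and $(q-1)\,p_q^{s/r}>1$, or*
2. *$(q/e)\,p_q^{s/r}>1$.*

*Then whp $\mathcal H$ has an equitable proper edge colouring with $q$ colours.*

Either hypothesis implies $\gamma<r/s$. Theorem 2.2 then shows that uncorrelated pairs of colourings dominate the second moment, and Janson's form of small subgraph conditioning [10] completes the proof.

For $q>r$ and $q\ge q_0$, Theorems 2.1 and 2.3 leave undecided only those $s$ with

$$
\frac{r\log(q-1)}{\Lambda}\le s\le\frac{r\log q}{\Lambda}. \tag{1}
$$

Since $1-k/q\le(1-1/q)^k$, we have $\Lambda\ge\binom r2\log\frac q{q-1}$, with strict inequality for $r\ge3$. So the interval (1) has length at most $2/(r-1)$, and for $r\ge3$ it contains at most one integer. Our main result follows from these bounds.

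**Theorem 2.4.**

1. *If $q_*\ge q_0$, then whp $\chi'(\mathcal H)\in\{q_*,q_*+1\}$. The hypothesis holds for all but finitely many pairs $(r,s)$.*
2. *For each fixed $r$, we have $\chi'(\mathcal H)=q_*$ whp for all but $O(S/\log S)$ of the values $s\le S$.*
3. *As $s\to\infty$, there are $(1+o(1))e^s$ degrees $r$ with $q_*>r$. For all but $o(e^s)$ of them, $\chi'(\mathcal H)=q_*$ whp.*

Both values in Part 1 occur. If $q_*=r\ge q_0$ and $s\nmid n$, there is no perfect matching, so $\chi'(\mathcal H)=r+1$ whp.

**Remark 2.1.** For $r=2$, hypothesis 1 of Theorem 2.3 reads $s<(2q-1)\log q-2+o(1)$. The result of [6] is slightly stronger in that case, with $2\log2$ in place of $2$. Our contribution concerns $r\ge3$ and the uniformity in $r$.

## 3. Extensions to Planted and Strong Colourings.

### 3.1. Testing for a planted colouring.

Let $q>r$, and fix equitable class sizes $\mathbf m=(m_1,\dots,m_q)$ with sum $m$. Let $Z$ count the proper edge colourings with these class sizes. The *planted law* gives each hypergraph probability proportional to $Z$. Put

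$$
\lambda_j=\frac{[(r-1)(s-1)]^j}{2j},\qquad \delta_j=\frac{(-1)^j}{(q-1)^{j-1}},
$$

and let $\xi_j$ be independent Poisson variables with means $\lambda_j$.

**Theorem 3.1.** *Under either hypothesis of Theorem 2.3,*

$$
\frac{Z(\mathcal H)}{\mathbb EZ(\mathcal H)}\ \xrightarrow{d}\ \prod_{j\ge2}(1+\delta_j)^{\xi_j}e^{-\lambda_j\delta_j},
$$

*and the planted and uniform laws are mutually contiguous.*

Thus no test separates the two laws with error probabilities tending to zero. In the range of Theorem 2.1, checking $q$-colourability is such a test.

### 3.2. Strong vertex colourings.

A vertex colouring is *strong* if no edge contains two vertices of the same colour. This is the dual of proper edge colouring.

**Corollary 3.2.** *Theorems 2.1, 2.3 and 2.4 also hold for strong vertex colourings of a uniformly random simple $s$-regular $r$-uniform hypergraph.*

## 4. Discussion.

Two gaps remain. First, for the finitely many pairs with $q_*<q_0$, our upper bound is in general only the weaker one from hypothesis 2 of Theorem 2.3. We expect Part 1 of Theorem 2.4 to hold for all pairs, but have not proved this. The only substantial use of large $q$ is in Lemma 5.3.

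Second, we do not decide colourability when $s$ lies in (1). Lemma 5.2 has slack when $r/q$ is bounded away from zero, so it may be possible to shorten the interval in that range.

## 5. Proof of Main Results.

We work in the configuration model. Give each of $n$ vertices $r$ points and each of $m$ labelled edges $s$ points. Match the two sets of $N=rn$ points uniformly at random. An edge colouring is proper if the $r$ points of every vertex receive distinct colours, and $Z$ is defined accordingly. Let $C_j$ count the cycles of length $2j$ in the incidence multigraph, and let $[x]_b$ denote the falling factorial.

**Lemma 5.1.** *The variables $C_j$ converge jointly in distribution to the $\xi_j$. If $q>r$, then for every finite sequence $(b_j)$ of nonnegative integers,*

$$
\mathbb E\Big[Z\prod_j[C_j]_{b_j}\Big]\Big/\mathbb EZ\to\prod_j\big(\lambda_j(1+\delta_j)\big)^{b_j}.
$$

A configuration is simple if $C_1=0$ and no two edges have the same $s$ vertices. The second condition fails with probability $O(n^{2-s})$. Hence simplicity has probability tending to $e^{-\lambda_1}>0$, and conditioning on it gives $\mathcal H$.

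### 5.1. Proof of Theorem 2.1.

Fix an assignment of colours to the edges, with colour frequencies $a=(a_1,\dots,a_q)$. The colours on the vertex points are distributed as $N$ independent samples from $a$, conditioned on having frequencies exactly $a$. This condition has probability at least $(N+1)^{-q}$.

By Maclaurin's inequality, $r$ independent samples from $a$ are distinct with probability at most $p_q$. The expected number of proper colourings is therefore at most

$$
(N+1)^q\,q^m\,p_q^n=(N+1)^q\,(q\,p_q^{s/r})^m\to0. \qquad\square
$$

### 5.2. Proof of Theorem 2.2.

We reveal the pairs one at a time, as in Radhakrishnan's proof of Bregman's theorem [14], and then optimize row by row, as in [2]. For $1\le k\le r-1$, put

$$
t_k=\frac k{q-1}<1,\qquad L_k=-\log\Big(1-\frac kq\Big),
$$

so that $\sum_kL_k=\Lambda$. For a probability vector $a$ on $[q]$, let $\varepsilon(a)=1-\max_ya_y$ and define

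$$
e_k(a)=\begin{cases}0.9\,t_k\,\dfrac{k-1}{q-k}\,\varepsilon(a),& t_k\le0.9\text{ and }\varepsilon(a)\le e^{-15},\\[1mm] 0,&\text{otherwise,}\end{cases}
$$

$$
\Delta_k(a)=-\sum_ya_y\log(1-t_k+t_ka_y)+e_k(a).
$$

**Lemma 5.2.** *Let $\nu$ be exchangeable, with $X_1$ and $Y_1$ uniform. Let $a^x$ be the law of $Y_1$ given $X_1=x$. Then, for $1\le k\le r-1$,*

$$
I(\zeta_{k+1};\zeta_1,\dots,\zeta_k)\ge L_k+\frac1q\sum_x\Delta_k(a^x).
$$

**Lemma 5.3.** *For $2\le r<q$ and every probability vector $a$ on $[q]$,*

$$
\sum_{k=1}^{r-1}\Delta_k(a)+\gamma D(a\|u)\ge\Lambda .
$$

Averaging $\nu$ over permutations of the $r$ positions preserves $\rho=\rho_\nu$ and does not increase $D(\nu\|u)$. So we may assume that $\nu$ is exchangeable. Since $q^{-1}\sum_xD(a^x\|u)=D(\rho\|u)$, the chain rule and the two lemmas give

$$
H(\nu)=rH(\rho)-\sum_{k=1}^{r-1}I(\zeta_{k+1};\zeta_1,\dots,\zeta_k)\le rH(\rho)-2\Lambda+\gamma D(\rho\|u).
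$$

Subtracting this from $\log|\mathcal A_2|=2r\log q-2\Lambda$ proves the theorem. $\square$

### 5.3. Proof of Theorems 2.3 and 3.1.

We use Theorem 1 of [10], with its factorial moment condition.

**Proposition 5.4** (Janson, 1995). *Let $\lambda_j>0$ and $\delta_j\ge-1$. For each $n$, let $C_j$ be nonnegative integer-valued variables and let $Z\ge0$ have positive mean. Suppose that both limits in Lemma 5.1 hold, that $\sum_j\lambda_j\delta_j^2<\infty$, and that $\mathbb EZ^2/(\mathbb EZ)^2\to\exp(\sum_j\lambda_j\delta_j^2)$. Then, jointly with $C_j\to\xi_j$,*

$$
Z/\mathbb EZ\ \xrightarrow{d}\ \mathcal W=\prod_{j\ge1}(1+\delta_j)^{\xi_j}e^{-\lambda_j\delta_j}.
$$

*Moreover, $\mathbb E\mathcal W=1$, and $\mathcal W>0$ almost surely on the event that $\xi_j=0$ whenever $\delta_j=-1$.*

Put $d=(q-1)^2$ and $\kappa=(r-1)(s-1)/(q-1)^2$.

**Lemma 5.5.** *If $q>r$ and $\gamma<r/s$, then $\kappa<1$ and $\mathbb EZ^2/(\mathbb EZ)^2\to(1-\kappa)^{-d/2}$.*

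Either hypothesis of Theorem 2.3 gives $\gamma<r/s$. Also,

$$
\sum_{j\ge1}\lambda_j\delta_j^2=\frac d2\sum_{j\ge1}\frac{\kappa^j}j=-\frac d2\log(1-\kappa).
$$

Thus Proposition 5.4 applies. Since $q\ge3$, we have $\delta_j=-1$ only for $j=1$. Therefore $\mathcal W=e^{\lambda_1}\mathbf 1\{\xi_1=0\}\mathcal W'$, where $\mathcal W'$ is the product in Theorem 3.1. This product is almost surely positive and has mean one.

Conditionally on $C_1=0$, or on simplicity, we obtain $Z/\mathbb EZ\xrightarrow{d}e^{\lambda_1}\mathcal W'$. In particular $Z>0$ whp, which proves Theorem 2.3.

The variables $Z/\mathbb EZ$ are bounded in $L^2$, so their conditional means tend to $e^{\lambda_1}$. Hence $Z(\mathcal H)/\mathbb EZ(\mathcal H)\xrightarrow{d}\mathcal W'$. This is the likelihood ratio of the planted law to the uniform law. Its limit is positive with mean one, so Le Cam's first lemma gives mutual contiguity. $\square$

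### 5.4. Proof of Theorem 2.4 and Corollary 3.2.

*Part 1.* The lower bound follows from Theorem 2.1 and $\chi'\ge r$. For $q=q_*+1$,

$$
(q-1)p_q^{s/r}>q_*\,p_{q_*}^{s/r}\ge1,
$$

so Theorem 2.3 gives the upper bound. Since $\Lambda(q,r)\ge r(r-1)/(2q)$, the definition of $q_*$ implies $r\le q_*$ and $s\le2q_*\log q_*$. So only finitely many pairs have $q_*<q_0$.

For the other parts, note that if $q_*>r$ and $q_*\ge q_0$, then $\chi'=q_*$ whp unless (1) holds with $q=q_*$.

*Part 2.* Fix $r$. Since $\Lambda\sim r(r-1)/(2q)$ as $q\to\infty$, we have $q_*(r,s)=O(S/\log S)$ for $s\le S$. Each interval (1) contains at most three integers, which proves the claim.

*Part 3.* Put $A(q,r)=\Lambda(q,r)/r$ and $\Phi(q,r)=\log q-sA(q,r)$. We have $q_*>r$ exactly when $\Phi(r,r)<0$. Since $1-O(r^{-1}\log r)\le A(r,r)<1$, this holds for $(1+o(1))e^s$ degrees, all below $e^s$.

Fix a small $\eta>0$. Discard the degrees with $r\le\eta e^s$ or $|\log r-s+1|\le\eta$. There are at most $3\eta e^s$ of them for large $s$. The remaining degrees below $e^s$ form two intervals, and we restrict $r$ to these. Implied constants may now depend on $\eta$.

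Write $q=r+j$ with $j\ge1$. Comparison with an integral gives

$$
A(q,r)\le1-(j/r)\log(q/j)\le1. \tag{2}
$$

The identity $\Lambda(q+1,r+1)-\Lambda(q,r)=r\log(1+1/q)$ gives

$$
\Phi(q+1,r+1)-\Phi(q,r)=\log(1+1/q)-\frac{s\,[\,r\log(1+1/q)-A(q,r)\,]}{r+1}. \tag{3}
$$

Both terms inside the square brackets lie in $[0,1]$, so (3) is uniformly $o(1)$.

Suppose that $|\Phi(q,r)|\le\eta/2$. Then $q\le e^{s+1}$ by (2), so $j/q$ is bounded away from one. Also $s(1-A)=s-\log q+\Phi=O(1)$. Using (2) again, $(j/q)\log(q/j)=O(1/s)$, and hence $j/q=o(1/s)$. Therefore (3) equals

$$
q^{-1}\big(\log r-s+1-\Phi(q,r)+o(1)\big).
$$

This has constant sign on each of the two intervals, and its absolute value is at least $\eta/(3e^{s+1})$.

Now fix $j$ and let $r$ run through one interval. The sequence $\Phi(r+j,r)$ takes steps of size $o(1)$. Within $[-\eta/2,\eta/2]$ it moves in one direction, by at least $\eta/(3e^{s+1})$ per step. So it visits $[0,2/(\eta e^s)]$ only $O(1)$ times.

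Condition (1) requires such a visit, and by the above it also requires $j=o(e^s/s)$. Thus (1) holds for only $o(e^s)$ of the remaining degrees. Letting $\eta\to0$ proves Part 3.

For Corollary 3.2, exchange vertices and edges in the configuration. Simplicity of the dual implies $C_1=0$. Its probability tends to $e^{-\lambda_1}$ for $r\ge3$ and to $e^{-\lambda_1-\lambda_2}$ for $r=2$. All the whp statements above hold conditionally on $C_1=0$, so they transfer to the dual. $\square$

## Supplement.

Here we prove Lemmas 5.2, 5.3, 5.5 and 5.1, in that order.

### Proof of Lemma 5.2.

Fix $k$ and $x$, and write $t=t_k$ and $a=a^x$. Put

$$
S=\{X_1,\dots,X_k\},\qquad T=\{Y_1,\dots,Y_k\},\qquad Y=Y_{k+1}.
$$

Let $P_1$ denote probability conditional on $X_{k+1}=x$, and let $P_0$ denote probability conditional on $x\notin S$. Write $E_1,E_0$ for the corresponding expectations and $P_1^T,P_0^T$ for the laws of $T$.

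*Reduction to one row.* The mutual information in the lemma is the average, over $(x,y)\sim\rho_\nu$, of

$$
D\big(\operatorname{law}(\zeta_1,\dots,\zeta_k\mid\zeta_{k+1}=(x,y))\ \big\|\ \operatorname{law}(\zeta_1,\dots,\zeta_k)\big).
$$

The first law is supported on $\{x\notin S\}$, an event of probability $1-k/q$ under the second. Conditioning the second law on this event decreases the divergence by exactly $L_k$. Projecting both laws onto $T$ cannot increase it. It therefore suffices to show that

$$
J:=\sum_ya_yD\big(P_1(T\in\cdot\mid Y=y)\,\|\,P_0^T\big)=H(a)-H_{P_1}(Y\mid T)+D(P_1^T\|P_0^T)
$$

is at least $\Delta_k(a)$.

*The cancellation.* Let $c_y=\mathbb P(Y_1=y\mid X_2=x)$. Exchangeability gives

$$
P_1(y\in T)=kc_y,\qquad \mathbb P(y\in T,\ x\in S)=\frac{ka_y+k(k-1)c_y}{q}.
$$

Since $\mathbb P(y\in T)=k/q$, it follows that

$$
P_0(y\in T)=\frac{k\,(1-a_y-(k-1)c_y)}{q-k}.
$$

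Set $\theta=(q-k)/(q-1)$, so that $1-\theta=(k-1)/(q-1)$. The unknown $c_y$ cancels in the mixture:

$$
\theta P_0(y\in T)+(1-\theta)P_1(y\in T)=t(1-a_y). \tag{4}
$$

Define $w_y=a_y/(1-t+ta_y)$ and $W=\sum_{y\notin T}w_y$. By (4),

$$
\theta E_0W+(1-\theta)E_1W=1. \tag{5}
$$

Under $P_1$ we have $Y\notin T$, so Gibbs' inequality gives $H_{P_1}(Y\mid T)\le-E_1\log(w_Y/W)$. Hence

$$
J\ge-\sum_ya_y\log(1-t+ta_y)-\big[E_1\log W-D(P_1^T\|P_0^T)\big]. \tag{6}
$$

*Bounding the bracket.* Suppose that a function $z=z(T)$ satisfies

$$
W\le e^{(1-\theta)z}(1+\theta z)\quad\text{for all }T. \tag{7}
$$

Apply the variational inequality $E_1\log g\le D(P_1^T\|P_0^T)+\log E_0g$ with $g=1+\theta z\ge0$. It gives

$$
E_1\log W-D(P_1^T\|P_0^T)\le(1-\theta)E_1z+\theta E_0z. \tag{8}
$$

The choice $z=W-1$ satisfies (7), because $W^{1-\theta}\le e^{(1-\theta)(W-1)}$ and $W^\theta\le1-\theta+\theta W$. For this choice, the right side of (8) is zero by (5). This proves $J\ge\Delta_k(a)$ when $e_k(a)=0$.

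Now suppose that $t\le0.9$ and $a_{y^*}=1-\varepsilon$ with $\varepsilon\le e^{-15}$. Then $\theta\ge0.1$. Take

$$
b=0.9\,\frac{1-\theta}\theta,\qquad z=W-1-b\,\mathbf 1\{y^*\in T\}.
$$

We need to check (7) only when $y^*\in T$. In that case $W\le\varepsilon/(1-t)\le10e^{-15}$ and $-z\le1+b\le10$. By convexity of the exponential,

$$
We^{-(1-\theta)z}\le W\big(\theta+(1-\theta)e^{10}\big)\le\theta W+0.1(1-\theta)=1+\theta z.
$$

So (7) holds. By (4) and (5), the right side of (8) equals $-bt\varepsilon=-e_k(a)$. Now (6) gives $J\ge\Delta_k(a)$. $\square$

### Proof of Lemma 5.3.

Unless stated otherwise, sums over $k$ run from $1$ to $r-1$. Define

$$
f(x)=-\sum_k\log(1-t_k+t_kx),\qquad F(x)=xf(x)+\gamma x\log x .
$$

Then $f(1)=0$ and $f(1/q)=\Lambda$. The lemma asserts that

$$
\mathcal E:=\sum_yF(a_y)-qF(1/q)+\sum_ke_k(a)\ \ge\ 0 .
$$

*A tangent criterion.* The function

$$
xF''(x)=\gamma-\sum_k\Big[1-\frac{(1-t_k)^2}{(1-t_k+t_kx)^2}\Big]
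$$

is decreasing. So $F$ is convex on some interval $[0,x^*]$ and concave on $[x^*,1]$. Suppose that $0<x_0<x_1\le1$ and

$$
f(x_1)-f(x_0)+\gamma\big(\log(x_1/x_0)-1\big)\ge0. \tag{9}
$$

We claim that $F$ lies above its tangent at $x_0$ throughout $[0,x_1]$. At $x_1$, the difference between $F$ and the tangent is

$$
x_1[f(x_1)-f(x_0)]-x_0f'(x_0)(x_1-x_0)+\gamma\,[x_1\log(x_1/x_0)-x_1+x_0].
$$

This is positive by (9), since $f'<0$. Consequently $x_0<x^*$. The claim follows from convexity on $[0,x^*]$ and, if $x^*<x_1$, from concavity on $[x^*,x_1]$.

If $q<q_0$, then (9) holds with $x_0=1/q$ and $x_1=1$. Summing the tangent inequality over the entries of $a$ gives $\mathcal E\ge0$.

From now on let $q\ge q_0$. Put $\ell=\log(q-1)>46$, so that $\gamma=\Lambda/\ell$.

*Estimates for $f$.* Put $\tau=\sum_kt_k=r(r-1)/(2(q-1))$. Since $f'\le-\tau$ on $[0,1]$, we have $f(x)\ge\tau(1-x)$. Convexity and $r\le q-1$ give

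$$
f(0)\le\frac r{q-1}\sum_k-\log\Big(1-\frac kr\Big)=\frac r{q-1}\log\frac{r^r}{r!}\le2\tau
$$

and

$$
f(0)-\Lambda\le\frac{-f'(0)}q\le\frac{r}{q(q-1)}\sum_k\frac k{r-k}\le\frac{2\tau(1+\ell)}q .
$$

In particular,

$$
(1-1/q)\tau\le\Lambda\le2\tau,\qquad f(0)-\Lambda\le0.05\tau,\qquad\gamma\le0.05\tau. \tag{10}
$$

Write $\varepsilon=\varepsilon(a)$. If $\varepsilon=0$, then $\mathcal E=\gamma\log q-\Lambda>0$, so assume $\varepsilon>0$.

*Case 1: $\varepsilon\ge4/\ell$.* Take $x_0=1/q$ and $x_1=1-4/\ell$. Then $f(x_1)\ge4\tau/\ell\ge2\gamma$, while $\gamma(\log(qx_1)-1)\ge\Lambda-2\gamma$. Thus (9) holds. All entries of $a$ are at most $x_1$, so $\mathcal E\ge0$.

*Reduction for $\varepsilon<4/\ell$.* Take $x_0=\varepsilon/(q-1)$ and $x_1=\varepsilon$. The left side of (9) is at least $0.9\tau-f(0)+\Lambda-\gamma$, which is positive by (10). Hence replacing the $q-1$ small entries of $a$ by their average does not increase $\mathcal E$. For the resulting vector,

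$$
D(a\|u)=(1-2\varepsilon)\ell+\psi,
$$

where

$$
\psi=\varepsilon\log(q\varepsilon)+(1-\varepsilon)\log\frac{1-\varepsilon}{1-1/q}\ \ge\ \varepsilon\log(q\varepsilon)-\varepsilon+\frac1q .
$$

Using $f(1-\varepsilon)\ge\tau\varepsilon$ and $f(x_0)\ge\Lambda+\tau(1/q-x_0)$, we obtain

$$
\mathcal E\ge\varepsilon\Big[\tau\Big(1+\frac1q-\frac{q\varepsilon}{q-1}\Big)-\Lambda\Big]+\gamma\psi+\sum_ke_k(a). \tag{11}
$$

*Case 2: $q^{-1/3}\le\varepsilon<4/\ell$.* The square bracket in (11) is at least $\Lambda(1-\varepsilon)/2-\Lambda$. Also $\gamma\psi\ge\Lambda\varepsilon(2/3-1/\ell)$. Therefore $\mathcal E\ge\Lambda\varepsilon(1/6-3/\ell)>0$.

*Case 3: $\varepsilon<q^{-1/3}$.* Here $\varepsilon<e^{-15}$. Put $v=q\varepsilon$ and $R=\sum_k(L_k-k/q)$, so that $\Lambda=(1-1/q)\tau+R$. By (10) and (11),

$$
\frac{\mathcal E}\varepsilon\ge\frac\tau q\Big[2-\frac{qv}{q-1}+\frac{q-1}\ell\Big(\log v-1+\frac1v\Big)\Big]-R+\sum_k\frac{e_k(a)}\varepsilon .
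$$

The square bracket is at least $3/4$. For $v\le1.2$, this follows from $\log v-1+1/v\ge0$. For $1.2<v\le q^{2/3}$, its last term is at least $0.01(q-1)/\ell>2q^{2/3}$. It remains to prove

$$
\frac{3\tau}{4q}+0.9\sum_{k<r:\ t_k\le0.9}t_k\frac{k-1}{q-k}\ \ge\ R. \tag{12}
$$

If $t_{r-1}\le0.9$, we compare term by term. We have $L_k-k/q\le t_k\,k/(2(q-k))$, and

$$
\frac3{4q}+0.9\,\frac{k-1}{q-k}\ge\frac k{2(q-k)}\qquad(1\le k<q).
$$

If $t_{r-1}>0.9$, we compare with integrals. On one side,

$$
R\le q\int_0^1\big(-\log(1-x)-x\big)\,dx=q/2 .
$$

On the other, $t_k(k-1)/(q-k)\ge g\big((k-1)/(q-1)\big)$ for the increasing function $g(x)=x^2/(1-x)$. So the left side of (12) is at least

$$
0.9\,(q-1)\int_0^{0.85}g(x)\,dx>0.6\,(q-1)>q/2 .
$$

This proves (12) and the lemma. $\square$

### Proof of Lemma 5.5.

The calculation parallels those in [9, 11]. From $s<r/\gamma$ and $\Lambda\ge r(r-1)/(2q)$, we get $(r-1)s<2q\Lambda/\gamma$. The right side is below $(q-1)^2$. This is clear for $q\ge q_0$, and otherwise follows from $q\log q-q+1\le(q-1)^2/2$. Hence $\kappa<1$.

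*Exact formulas.* For $i=1,2$, use the alphabet $[q]^i$, of size $K=q^i$. Let $U^{(i)}_j$ be the vector of letter counts of $j$ independent uniform letters. Let $S^{(i)}_n$ be the vector of letter counts of $n$ independent uniform words of $\mathcal A_i$. Put

$$
Q_i(B)=\frac{\mathbb P(S^{(i)}_n=sB)}{\mathbb P(U^{(i)}_N=sB)} .
$$

If the edges carry letters with count vector $B$, then the vertex points receive a uniformly random arrangement with counts $sB$. All vertex words lie in $\mathcal A_i$ with probability $p_q^{in}Q_i(B)$. It follows that

$$
\frac{\mathbb EZ^2}{(\mathbb EZ)^2}=\sum_B\pi(B)\frac{Q_2(B)}{Q_1(\mathbf m)^2},\qquad
\pi(B)=\frac{\mathbb P(U^{(2)}_m=B)}{\mathbb P(U^{(1)}_m=\mathbf m)^2}. \tag{13}
$$

Here $B$ ranges over nonnegative integer $q\times q$ matrices with both margins $\mathbf m$, and $\pi$ is a probability distribution.

*The central terms.* Since $r<q$, a word can be altered by changing one colour to an unused colour. So the differences of the count vectors of words generate the lattice of all integer vectors with sum zero. The same is true for single letters.

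The lattice local limit theorem [4, §22] thus applies to all four sums. It states that the point probabilities equal the matching Gaussian density times the covolume of the lattice, with uniform error $o(n^{-(K-1)/2})$.

On vectors with sum zero, the covariance of a single letter is $K^{-1}\mathrm{Id}$. That of a word is $(r/K)(\mathrm{Id}+(r-1)\Pi_i)$. Here $\Pi_1$ is the transition matrix of the walk on the complete graph on $[q]$, and $\Pi_2=\Pi_1\otimes\Pi_1$. Put

$$
v_1=1-\frac{r-1}{q-1},\qquad v_2=1+\frac{r-1}{(q-1)^2}.
$$

For $i=1$, the operator $\mathrm{Id}+(r-1)\Pi_i$ has eigenvalue $v_1$ with multiplicity $q-1$. For $i=2$, it has eigenvalue $v_1$ with multiplicity $2(q-1)$. It has eigenvalue $v_2$ on the $d$-dimensional space $V$ of matrices with zero margins.

Let $G=G(B)$ be $q/\sqrt m$ times the orthogonal projection of $B$ onto $V$. Then $B_{xy}=m/q^2+\sqrt m\,G_{xy}/q+O(1)$. Uniformly for bounded $G$, the local limit theorem gives $Q_1(\mathbf m)\to v_1^{-(q-1)/2}$ and

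$$
\pi(B)\sim c_ne^{-|G|^2/2},\qquad
\frac{Q_2(B)}{Q_1(\mathbf m)^2}\sim v_2^{-d/2}\exp\Big\{\frac s2\Big(1-\frac1{v_2}\Big)|G|^2\Big\}, \tag{14}
$$

where $c_n$ does not depend on $B$.

*Terms near the centre.* Write $\rho=B/m$, and suppose $|\rho-u|\le\eta$ for a small fixed $\eta$. Stirling's formula gives, for $j\in\{m,N\}$,

$$
\mathbb P(U^{(2)}_j=j\rho)\asymp n^{-(q^2-1)/2}e^{-jD(\rho\|u)} .
$$

Also $mD(\rho\|u)=(\tfrac12+O(\eta))|G|^2+o(1)$.

Tilt the law of each word by the exponential of the inner product of its count vector with $h=qG/(v_2\sqrt m)$. Since $|h|=O(\eta)$, the tilted law dominates a fixed multiple of the original law. The tilted sum therefore contains a binomial number of independent untilted summands, and its point probabilities are $O(n^{-(q^2-1)/2})$. Undoing the tilt and expanding the logarithmic moment generating function gives

$$
\mathbb P(S_n^{(2)}=sB)\le Cn^{-(q^2-1)/2}\exp\Big\{-\Big(\frac s{2v_2}-O(\eta)\Big)|G|^2\Big\}.
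$$

Now $1-s+s/v_2=(1-\kappa)/v_2>0$. For small enough $\eta$, both $\pi(B)$ and $\pi(B)Q_2(B)$ are consequently at most $Cn^{-d/2}e^{-c|G|^2}$, with $c>0$.

*The remaining terms.* The method of types gives $\pi(B)\le n^{O(1)}e^{-mD(\rho\|u)}$ and

$$
\pi(B)Q_2(B)\le n^{O(1)}\max_{\nu:\ \rho_\nu=\rho}e^{n\Psi(\nu)},\qquad
\Psi(\nu)=\Big(r-\frac rs\Big)D(\rho_\nu\|u)-D(\nu\|u).
$$

By Theorem 2.2, $\Psi(\nu)\le-(r/s-\gamma)D(\rho_\nu\|u)$ when the margins are uniform. Our margins are within $O(1/n)$ of uniform. By continuity and compactness, $\Psi$ is bounded above by a negative constant when $|\rho-u|\ge\eta$ and $n$ is large. These $B$ therefore contribute $o(1)$ both to (13) and to $\sum_B\pi(B)$.

*Conclusion.* The points $G(B)$ lie on a translate of a full-rank lattice in $V$ whose mesh tends to zero. By (14) and the tail bounds, $G$ converges under $\pi$ to a standard Gaussian vector. The same bounds show that (13) tends to

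$$
v_2^{-d/2}\big(1-s+s/v_2\big)^{-d/2}=(1-\kappa)^{-d/2}. \qquad\square
$$

### Proof of Lemma 5.1.

A rooted, oriented cycle of length $2j$ uses an ordered pair of points at each of $j$ vertices and $j$ edges. Hence

$$
\mathbb EC_j\sim\frac1{2j}\Big[\frac{nr(r-1)\cdot ms(s-1)}{N^2}\Big]^j=\lambda_j .
$$

Disjoint cycles contribute the corresponding products to the joint factorial moments. A union of distinct cycles that are not pairwise disjoint has more edges than vertices, so such unions contribute $O(1/n)$. The method of moments gives the Poisson limit.

The second expression in the lemma is a factorial moment under the law weighted by $Z$. Up to relabelling the edges, this law is generated in three steps:

1. Fix an assignment of colours to the edges with class sizes $\mathbf m$.
2. Give the vertices independent uniform words of $\mathcal A_1$, conditioned on $S_n^{(1)}=s\mathbf m$.
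3. Match the points uniformly within each colour.

By the local limit theorem, the condition in step 2 has probability of order $n^{-(q-1)/2}$. Hoeffding's inequality then shows that whp, for all $c\ne c'$, there are $(1+o(1))nr(r-1)/(q(q-1))$ ordered pairs of points at a common vertex with colours $(c,c')$. These counts are always $O(n)$, and there are no such pairs with $c=c'$.

A specified pair of points of the same colour is matched with probability $(1+o(1))q/N$. So each proper colouring of the $j$ cyclically ordered hyperedges contributes asymptotically

$$
\frac1{2j}\Big[\frac{nr(r-1)}{q(q-1)}\cdot\frac{ms(s-1)}q\cdot\frac{q^2}{N^2}\Big]^j=\frac{\lambda_j}{(q-1)^j}.
$$

There are $(q-1)^j+(-1)^j(q-1)$ such colourings, so the mean of $C_j$ tends to $\lambda_j(1+\delta_j)$. As before, disjoint cycles contribute products and intersecting cycles contribute $O(1/n)$. $\square$
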